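# On the distribution of surface extrema in random landscapes of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number $M$ of local peaks of a surface grown by ballistic deposition, or equivalently of a random labeling, on an arbitrary regular graph. The analysis rests on two facts proved here: (i) the generating function of $M$ has no zeros in the disc $|z-1|\le 1/11$, whatever the size and degree of the graph; (ii) the $k$-th cumulant of $M$ is at most $C^k k!$ times its variance $\sigma^2$. We obtain a local Edgeworth expansion of every order, the optimal rate $C/\sigma$ of normal approximation, and large deviation probabilities with relative error $O(\sigma^{-2})$, all with constants independent of the graph. For hypercubes and high-dimensional tori we find the limit explicitly. The free energy is a dilogarithm, the normalized cumulants are the Bernoulli numbers, and in the bipartite case we determine the whole large deviation function.

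## I. Introduction

Hivert, Nechaev, Oshanin and Vasilyev [1] showed that the peaks of a stationary next-nearest-neighbor ballistic deposit are distributed as the local maxima of a random permutation placed on the $L$ sites of the substrate. They found the law of the number $M$ of peaks in one dimension. On the square lattice they computed three cumulants and wrote down the first Edgeworth correction to the Gaussian law, without an estimate of the remainder.

The same variable is a classical example in normal approximation. For a regular graph of degree $D-1$, Baldi, Rinott and Stein [2] computed the variance $\sigma^2$ and proved a Kolmogorov bound $C\sigma^{-1/2}$. Chen and Shao [3, Theorem 2.8] obtained $CD^2L/\sigma^3$. This has the right order at bounded degree, but exceeds $1/\sigma$ by a factor of order at least $D^3$. The recent bound for general graphs in [4] also grows with the degree. General expansions for local functionals of independent fields, such as [5], have constants that depend on the range of dependence.

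Less is known about the tails. Majumdar and Martin [6] found the large deviation function in one dimension. Sollich, Majumdar and Bray [7] weighted each extremum by a fugacity $z$. They solved a two-box mean-field model, which orders at $z=2$, and the model on the Bethe lattice, which they also analyzed at large connectivity. Their calculation is the mean-field counterpart of result (v) below.

Here we determine the individual probabilities $\mathbb P(M=m)$ to every order on all regular graphs, in a window of width proportional to $\sigma^2$, with no dependence on the degree. We then solve the large deviation problem in high dimension.

The route from a zero-free region to limit theorems is well established [8, 9]. The new ingredients are a Kirkwood–Salsburg argument (cf. [10]) in which a peak carries its arrival time, and a balance identity that replaces the volume by the true variance in all error terms. The expansion over independent sets and the recursion (7) have appeared in the enumeration of successive vertex orderings [11].

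Section II gives the definitions and results. Section III treats the zeros, Section IV the expansions on regular graphs, and Section V high dimensions. A lemma on point processes is proved in the Appendix.

## II. Models, Definitions and Main Results

### A. Peaks of a ballistic deposit

Let $G$ be a finite simple graph with vertex set $V$, $|V|=L$. Write $N[v]$ for the set consisting of $v$ and its neighbors, $D_v=|N[v]|$, and $N[I]=\bigcup_{v\in I}N[v]$. A particle dropped on $v$ lands one unit above the highest column in $N[v]$. Once every column has been hit, $v$ is a peak exactly when the last particle dropped in $N[v]$ fell on $v$.

Reading time backwards, we give each site an independent Poisson clock of rate one, with first ring $\tau_v$. Then $v$ is a peak when $\tau_v<\tau_x$ for all neighbors $x$. The order of the $\tau_v$ is a uniform permutation, as in [1]. We write $M$ for the number of peaks and $P(m,L)=\mathbb P(M=m)$.

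If $G$ is regular, then $D_v=D$ and $\mu=\mathbb EM=L/D$. We assume $\sigma^2=\operatorname{Var}M>0$, which by (10) excludes only disjoint unions of cliques.

### B. Generating function and tilted laws

Put
$$Z(z)=\mathbb E z^M,\qquad w=z-1,\qquad \Lambda(h)=\log Z(e^h),\qquad \kappa_k=\Lambda^{(k)}(0).$$
For real $h$, the tilted law $P_h(m)=e^{hm-\Lambda(h)}P(m,L)$ has mean $\mu_h=\Lambda'(h)$ and variance $\sigma_h^2=\Lambda''(h)$. Let $\lambda_k=\Lambda^{(k)}(h)/\sigma_h^2$.

The Edgeworth polynomial $q_j(x)$ is the coefficient of $\varepsilon^j$ in $\exp\big(\sum_{k\ge3}\lambda_k\varepsilon^{k-2}y^k/k!\big)$, with each $y^n$ replaced by the Hermite polynomial $He_n(x)$. Thus $q_0=1$ and $q_1=\lambda_3(x^3-3x)/6$. The standard normal density and distribution function are $\varphi$ and $\Phi$. Outside Section V, $c$ and $C$ denote positive absolute constants.

### C. Main Results

**(i) Zeros.** For any graph let $\alpha=\max_x\sum_{v\in N[x]}1/D_v$. Then
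$$Z(z)\neq0\quad\text{for}\quad |z-1|\le \frac1{11\alpha}.\tag{1}$$
For regular graphs $\alpha=1$. The order $1/\alpha$ is optimal.

**(ii) Cumulants.** On every regular graph,
$$|\kappa_k|\le 4\cdot12^{k-1}(k-1)!\,\sigma^2\qquad(k\ge2).\tag{2}$$

**(iii) Local expansion.** There is an absolute $h_0>0$, and for each $\ell\ge0$ a constant $C_\ell$, with the following property. For every regular graph, every $h\in[-h_0,h_0]$ and every integer $m$,
$$\Big|\sigma_hP_h(m)-\varphi(x)\sum_{j=0}^{\ell}\frac{q_j(x)}{\sigma_h^{\,j}}\Big|\le\frac{C_\ell}{\sigma^{\ell+1}},\qquad x=\frac{m-\mu_h}{\sigma_h}.\tag{3}$$
Moreover,
$$\sup_x|\mathbb P(M\le\mu+x\sigma)-\Phi(x)|\le C/\sigma .$$
If $|m-\mu|\le c\sigma^2$ and $h$ solves $\Lambda'(h)=m$, then
$$P(m,L)=\frac{e^{\Lambda(h)-hm}}{\sqrt{2\pi\Lambda''(h)}}\,\big(1+O(\sigma^{-2})\big),\tag{4}$$
with an absolute implied constant.

**(iv) Tori.** Fix $d$ and let $G=(\mathbb Z/n\mathbb Z)^d$ with $n\to\infty$. Then $\Lambda/L$ converges to a function $\Lambda_d$ analytic near $0$. Uniformly for $|m/L-1/(2d+1)|\le c/d$,
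$$P(m,L)=\frac{e^{L\Lambda_d(h)-hm}}{\sqrt{2\pi L\Lambda_d''(h)}}\big(1+O_d(L^{-1})\big),\qquad \Lambda_d'(h)=\frac mL .$$
For $d=2$, the case $h=0$, $\ell=1$ of (3) proves the expansion proposed in [1], with remainder $O(1/L)$.

**(v) High dimensions.** Consider a sequence of regular graphs of positive degree such that
$$|N[u]\cap N[v]|\le\delta D\quad\text{for all }u\ne v,\qquad\delta\to0.$$
Examples are hypercubes, and tori of any side lengths, whose dimension tends to infinity. For every real $h<\log2$,
$$\frac{\Lambda(h)}{\mu}\longrightarrow\Lambda_\infty(h)=\int_0^h\frac{y\,dy}{1-e^{-y}}=-\operatorname{Li}_2(1-e^h).\tag{5}$$
Also $\kappa_k/\mu\to B_{k-1}$, where $B_0,B_1,\ldots=1,\frac12,\frac16,0,-\frac1{30},\dots$ are the Bernoulli numbers.

If the graphs are bipartite, $M/\mu$ satisfies a large deviation principle on $[0,\infty)$ with speed $\mu$ and rate
$$J(x)=\begin{cases}x\log z+\operatorname{Li}_2(1-z), & x=\dfrac{z\log z}{z-1},\quad 0<z\le2,\\[2mm] x\log2-\pi^2/12,& x\ge2\log2,\end{cases}\tag{6}$$
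with $J(0)=\pi^2/6$. Without bipartiteness, the upper bound still holds everywhere, and the lower bound holds on $[0,2\log2]$.

## III. Zeros of the generating function

### A. Marked peaks

Let $f(I)$ be the probability that all sites of $I$ are peaks. It vanishes unless $I$ is independent, and $Z=\sum_Iw^{|I|}f(I)$.

For all sites of an independent set $I$ to be peaks, the first ring in $N[I]$ must occur in $I$. By lack of memory,
$$|N[I]|\,f(I)=\sum_{v\in I}f(I\setminus\{v\}).\tag{7}$$
Hence, for any function $g$, summing over independent sets gives the balance identity
$$\sum_Iw^{|I|}f(I)\,|N[I]|\,g(I)=w\sum_Iw^{|I|}f(I)\sum_{v\notin N[I]}g(I\cup\{v\}).\tag{8}$$

A *configuration* $\omega$ is an independent set $I$ of *marks*, with times $t_v>0$ for $v\in I$. Put $H_x=\max\{t_v:v\in I\cap N[x]\}$, with $\max\emptyset=0$. The sites of $I$ are peaks with these times exactly when $\tau_v=t_v$ on $I$ and $\tau_x>H_x$ elsewhere. Therefore
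$$Z=\int d\omega\; w^{|I|}e^{-\sum_xH_x},$$
where $\int d\omega$ sums over $I$ and integrates over the times.

We generalize this integral by introducing *delays* $T\in[0,\infty)^V$ and *ceilings* $b\in[0,\infty]^V$:
$$F(T,b)=\int_{t_v\le b_v\ (v\in I)} d\omega\;w^{|I|}\exp\Big(-\sum_x(H_x-T_x)_+\Big).$$
A zero ceiling forbids a mark. Thus $F(0,\infty)=Z$ and $F(0,0)=1$. Write $\|T\|=\sum_xT_x$.

We use the following *removal rule*. If a mark $(v,t)$ is singled out, the remaining marks have zero ceilings on $N[v]$ and delays $T'=\max(T,t\mathbf 1_{N[v]})$, and the weight acquires the factor $w\,e^{-(\|T'\|-\|T\|)}$. This follows from
$$(\max(H,t)-T)_+=(t-T)_++(H-\max(T,t))_+ .$$

### B. Proof of (i)

Set
$$|b|=\sum_{v:\,b_v<\infty}\frac1{D_v},\qquad W(T,b)=\exp\Big(\frac{\|T\|}2+\frac{|b|}{2\alpha}\Big),\qquad K=\sup_{T,b}\frac{|F(T,b)|}{W(T,b)}.$$
We have $K>0$ because $F(0,0)=1$. We have $K<\infty$ because $|F|\le\prod_v(1+|w|(1+T_v))$. Imposing ceilings on one set $N[v]$ increases $|b|$ by at most $\alpha$. Let $\theta=4e\alpha|w|$, so that $\theta<1$ in the disc (1).

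*Raising the delays.* Let $T^y=\min(T,y)$. The derivative of $F(T^y,b)$ in $y$ is a sum over the sites $x$ with $T_x>y$. The term for $x$ is the integral defining $F(T^y,b)$, restricted to $H_x>y$.

In this term, single out the mark $(v,t)$ with $v\in N[x]$ and $t=H_x$. The remaining marks acquire ceilings on $N[x]$ and on $N[v]$, so $|b|$ grows by at most $2\alpha$. The total delay grows by some $\Delta\ge D_v(t-y)$. The removal rule gives a factor $e^{-\Delta}$, while $W$ grows by a factor at most $e^{\Delta/2+1}$. The term is therefore bounded in modulus by
$$e|w|KW(T^y,b)\sum_{v\in N[x]}\int_y^\infty e^{-D_v(t-y)/2}dt\le\frac\theta2KW(T^y,b).$$
Since $\partial_yW(T^y,b)=\frac12\#\{x:T_x>y\}\,W(T^y,b)$, integration gives
$$|F(T,b)-F(0,b)|\le\theta K\,\big(W(T,b)-W(0,b)\big).$$

*Removing the ceilings.* Suppose $b_v<\infty$, and let $b^*$ be $b$ with this ceiling removed. The difference $F(0,b^*)-F(0,b)$ counts configurations with a mark $(v,t)$, $t>b_v$. By the removal rule its modulus is at most
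$$\sqrt e\,|w|KW(0,b^*)\int_0^\infty e^{-D_vt/2}dt\le\theta K\,\frac{W(0,b^*)}{2\alpha D_v}\le\theta K\big(W(0,b)-W(0,b^*)\big).$$

Removing all ceilings in turn and adding the estimates, we obtain $|F(T,b)-Z|\le\theta K(W(T,b)-1)$. Thus
$$\frac{|F|}W\le\frac{|Z|}W+\theta K\Big(1-\frac1W\Big)\le\max(|Z|,\theta K).$$
Take the supremum. Since $\theta<1$, we conclude that $0<K\le|Z|$. This proves (1), and also
$$|F(T,b)|\le|Z|\,W(T,b).\tag{9}$$

For optimality, take the star with $n$ leaves. Here $\alpha\sim n/2$ and $Z=(z+\sum_{k=1}^nz^k)/(n+1)$. Hence $Z(e^{\zeta/n})\to(e^\zeta-1)/\zeta$ locally uniformly. By Hurwitz's theorem, $Z$ has a zero at distance $(2\pi+o(1))/n$ from $1$. ∎

## IV. Probability distribution function on regular graphs

### A. Cumulants

Let $|w|\le1/11$, and let $\langle\cdot\rangle$ denote the average over configurations with the complex weight $Z^{-1}w^{|I|}e^{-\sum H_x}$. Identity (8) with $g=1$ gives $\langle|N[I]|\rangle=Lw/z$.

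Put $k_x=|I\cap N[x]|$. Regularity gives $D|I|=|N[I]|+\sum_x(k_x-1)_+$. Since $\langle|I|\rangle=wZ'/Z$, we obtain
$$\frac wz\big(\Lambda'(h)-\mu\big)=\frac1D\sum_x\langle(k_x-1)_+\rangle,\qquad z=e^h .$$

Let $Q$ be the number of induced three-vertex paths $uxv$. Comparing coefficients of $w^2$, and computing $f(\{u,v\})$ from (7), we recover the variance formula of [2]:
$$\sigma^2=\sum_{uxv}\frac2{D^2\,|N[u]\cup N[v]|},\qquad\text{so}\qquad\frac Q{D^3}\le\sigma^2\le\frac{2Q}{D^3}\le\mu.\tag{10}$$
On the square lattice this is $13L/225$, in agreement with [1].

Now $(k_x-1)_+$ counts the ordered pairs $(v,u)$ of distinct marks in $N[x]$ with $t_v=H_x$. There are $2Q$ possible triples $(v,x,u)$. Fix one, and remove the marks $(v,t)$ and $(u,s)$, where $s<t$. What remains is $w^2e^{-\|T\|}F(T,b)$ with $\|T\|\ge Dt$, and with finite ceilings only on $N[u]\cup N[v]\cup N[x]$. By (9), the triple contributes at most
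$$|w|^2e^{3/2}\int_0^\infty te^{-Dt/2}dt=4e^{3/2}|w|^2/D^2 .$$
Together with (10), this gives $|\Lambda'(h)-\mu|\le36\,|zw|\,\sigma^2$.

If $h$ is complex and $|h|\le1/12$, then $|w|<0.087$. Hence $|\Lambda'(h)-\mu|\le4\sigma^2$ in this disc, and Cauchy's estimate gives (2). It also gives
$$\Lambda''(h)=\sigma^2(1+O(|h|)),\qquad|\Lambda^{(k)}(h)|\le C^kk!\,\sigma^2\qquad(|h|\le1/24,\ k\ge2).\tag{11}$$

### B. The characteristic function

**Lemma 1.** *There are absolute $h_0,c>0$ such that, for real $h,\theta$ with $|h|\le h_0$ and $|\theta|\le\pi$,*
$$|Z(e^{h+i\theta})|\le Z(e^h)\,e^{-c\sigma^2\theta^2}.$$

*Proof.* For $|h|,|\theta|\le\theta_0$, with $\theta_0$ a small absolute constant, this follows from (11) and Taylor's formula. For larger $\theta$ we extract independent variables by conditioning, a device also used in [9].

Call $v$ *early* if $\tau_v\le t_0$, where $t_0$ is chosen so that the odds of this event are $q=1/(10D)$. Let $A$ be the set of early sites. Let $X$ be the number of components of the induced graph on $A$ that are three-vertex paths.

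Condition on $A$ and on all clocks outside these $X$ paths. A site adjacent to one of the paths is not early, so it is not a peak. Each path contains two peaks if its center rings last, and one peak otherwise. Conditionally, therefore, $M$ is a constant plus a $\operatorname{Bin}(X,1/3)$ variable.

Put $\beta=e^h/(2+e^h)$ and $r=1-4\beta(1-\beta)\sin^2(\theta/2)$. For $|h|\le1/24$ we have $0<r\le1-\theta^2/12$. The conditioning and the Cauchy–Schwarz inequality give
$$|Z(e^{h+i\theta})|\le\mathbb E\big[e^{hM}r^{X/2}\big]\le Z(e^{2h})^{1/2}\,(\mathbb Er^X)^{1/2}.\tag{12}$$

To bound $\mathbb Er^X$, let $0<y\le1$ and consider the law $\mathbb P_y(A)\propto q^{|A|}y^{X(A)}$. A connected set $\gamma$ is a component of $A$ with probability $q^{|\gamma|}\,\mathbb P_y(A\cap N[\gamma]=\emptyset)$, multiplied by $y$ if $\gamma$ is a three-vertex path.

A given site lies in at most $(4D)^{k-1}$ connected $k$-sets, as one sees by counting embedded rooted plane trees. Hence
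$$\mathbb P_y(x\in A)\le\sum_{k\ge1}(4D)^{k-1}q^k=\frac1{6D}.$$
For a three-vertex path, $|N[\gamma]|\le3D$, so $\mathbb P_y(A\cap N[\gamma]=\emptyset)\ge1/2$. By (10), $\mathbb E_yX\ge yq^3Q/2\ge y\sigma^2/4000$. Consequently
$$\log\mathbb Er^X=-\int_r^1\mathbb E_yX\,\frac{dy}y\le-\frac{(1-r)\sigma^2}{4000}.$$

By (11), $\frac12\Lambda(2h)-\Lambda(h)=O(\sigma^2h^2)$. So (12) gives
$$|Z(e^{h+i\theta})|/Z(e^h)\le\exp\{\sigma^2(Ch^2-c\theta^2)\}.$$
For $|\theta|\ge\theta_0$ the lemma follows on taking $h_0$ small. ∎

### C. Edgeworth series and large deviations

Decrease $h_0$ so that $\sigma^2/2\le\sigma_h^2\le2\sigma^2$ for $|h|\le h_0$. Let $\psi(u)$ be the characteristic function of $(M-\mu_h)/\sigma_h$ under $P_h$. By (11), there is an absolute $\theta_1\in(0,1)$ such that
$$g(\zeta)=\sum_{k\ge3}\frac{\lambda_ki^k\zeta^{k-2}}{k!}\quad\text{satisfies}\quad|g(\zeta)|\le\frac14\quad\text{for }|\zeta|\le\theta_1,$$
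and $\psi(u)=\exp\{-u^2/2+u^2g(u/\sigma_h)\}$ for $|u|\le\theta_1\sigma_h$.

Write $\exp\{u^2g(\varepsilon u)\}=\sum_jp_j(u)\varepsilon^j$. Cauchy's estimate on the circle $|\varepsilon|=\theta_1/|u|$ gives $|p_j(u)|\le e^{u^2/4}(|u|/\theta_1)^j$ for all real $u$. We claim that, for all real $u$,
$$\Big|\psi(u)\mathbf 1_{|u|\le\pi\sigma_h}-e^{-u^2/2}\sum_{j\le\ell}\frac{p_j(u)}{\sigma_h^{\,j}}\Big|\le C_\ell\Big(\frac{|u|}\sigma\Big)^{\ell+1}e^{-cu^2}.\tag{13}$$
For $|u|\le\theta_1\sigma_h/2$, sum the geometric tail over $j>\ell$. For larger $|u|$, the ratio $|u|/\sigma$ is bounded below, and each term on the left obeys the bound separately: the first by Lemma 1, the others by the estimate on $p_j$.

Fourier inversion reads
$$\sigma_hP_h(m)=\frac1{2\pi}\int_{-\pi\sigma_h}^{\pi\sigma_h}e^{-iux}\psi(u)\,du.$$
The inverse transform of $e^{-u^2/2}p_j$ is $\varphi q_j$, so integrating (13) proves (3).

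Esseen's smoothing inequality [12, §XVI.3] bounds the Kolmogorov distance by
$$C\int_{-\pi\sigma}^{\pi\sigma}\frac{|\psi(u)-e^{-u^2/2}|}{|u|}\,du+\frac C\sigma\qquad(h=0).$$
By (13) with $\ell=0$, this is $O(1/\sigma)$. The rate cannot be improved: for $\sigma\ge1$, Chebyshev's inequality shows that $M$ has an atom of mass at least $c/\sigma$.

Finally, if $|m-\mu|\le h_0\sigma^2/2$, then $\Lambda'(h)=m$ has a solution with $|h|\le h_0$. Apply (3) with $x=0$ and $\ell=1$. Since $q_1(0)=0$, this gives (4). Larger values of $\ell$ give the complete expansion in powers of $\sigma^{-2}$. This proves (iii). ∎

### D. Tori

The cumulant $\kappa_k$ is a sum of joint cumulants of $k$ peak indicators. A joint cumulant vanishes unless its sites are connected by steps of length at most two. Hence $\kappa_k/L$ does not depend on $n$ once $n>4k$.

By (2) and (10), $|\kappa_k|/(k!\,L)\le12^k$. So $\Lambda/L$ converges on $|h|\le1/24$ to an analytic function $\Lambda_d$, with error $O(2^{-n/4})$. Its derivatives converge at the same rate on a smaller disc.

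Also $\sigma^2\asymp L/d$ by (10). Choose $h$ with $\Lambda_d'(h)=m/L$. Then $x$ in (3) is exponentially small in $n$, and the case $\ell=1$ gives (iv). ∎

## V. Probability distribution function in high dimensions

We now prove (v). Adjacent sites give $\delta D\ge2$, so $D\to\infty$. Any $k$ distinct sites have neighborhoods covering at least $(k-k^2\delta)D$ sites, so $\mu\to\infty$ as well.

Constants in this section may depend on all fixed parameters, but not on the graph. The rate function (6) equals $J(x)=\sup_{h<\log2}\{hx-\Lambda_\infty(h)\}$.

### A. The lower bound

We change the rates of the clocks and follow the resulting fluid limit. Two cases are treated together.

* **One class.** Here $0<z\le2$, $z\ne1$, $V_1=V$, $i=j=1$, and $r_1=\log z$.
* **Two classes.** Here $z=2$, the graph is bipartite with sides $V_1,V_2$, and $\{i,j\}=\{1,2\}$. We choose $r_1,r_2>0$ with $e^{-r_1}+e^{-r_2}=1$.

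In both cases $1-e^{-r_i}=we^{-r_j}$. A bar will denote the average over $i$. Define
$$c_i'=c_i(1-c_i),\qquad c_i(0)=e^{-r_i},\qquad u_i=\frac{1-c_i}{wc_j}.$$
Then $c_i(s)\to1$ and $u_i(s)\to0$ exponentially as $s\to\infty$. Also $u_i(0)=1$ and $u_i'=-u_ic_i(1+wu_j)$.

Use the time $s=Dt$, so that each clock has rate $1/D$. Let $U_s$ be the set of sites $v$ for which no clock in $N[v]$ has yet rung. Then $M$ counts the rings that occur at sites of $U$.

Fix $s_0$. Under a new law $\mathbb Q$, let $v\in V_i$ ring at rate $\gamma_v/D$ up to time $s_0$, where
$$\gamma_v=c_j(s)\,z^{\mathbf 1[v\in U_s]}.$$
After time $s_0$ the rates are the original ones.

Put $a_y=|N[y]\cap U_s|/D$, and let $\epsilon(s)$ be the maximum of $\mathbb E_{\mathbb Q}|a_y-u_i|$ over $j$ and $y\in V_j$. A site $x\in V_i\cap U_s$ leaves $U$ at rate $c_i(1+wa_x)+O(1/D)$. For $y\in V_j$, the drift of $a_y$ is therefore $-a_yc_i(1+wu_j)$, up to an error of mean absolute value $O(\epsilon(s)+1/D)$.

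A ring at $v$ changes $a_y$ by at most $|N[v]\cap N[y]|/D$. The squares of these quantities sum to at most $1+\delta D$, so the martingale part of $a_y$ has variance $O(\delta)$. Gronwall's inequality gives $\epsilon(s)=O(\sqrt\delta)$ on $[0,s_0]$. Averaging over $y$, the density of $U_s$ in $V_i$ converges to $u_i(s)$.

Up to time $s_0$, peaks are thus counted at rate
$$\mu\big(\overline{zc_ju_i}+o(1)\big)=\mu\Big(\frac zw\,\overline{(1-c_i)}+o(1)\Big),$$
with martingale variance $O(\mu)$. Given $U_{s_0}$, the expected number of later peaks is $|U_{s_0}|/D$. Since $\int_0^\infty(1-c_i)\,ds=r_i$, letting first $\delta\to0$ and then $s_0\to\infty$ gives
$$M/\mu\to x:=(z/w)\,\overline{r_i}\qquad\text{in $\mathbb Q$-probability.}$$

The relative entropy of $\mathbb Q$ with respect to $\mathbb P$ is
$$\mathcal H=\mathbb E_{\mathbb Q}\int_0^{s_0}\frac1D\sum_v(\gamma_v\log\gamma_v-\gamma_v+1)\,ds.$$
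The limiting mean of $\gamma_v$ on $V_i$ is $c_j(1+wu_i)=c_j+1-c_i$, whose average over $i$ is $1$. Put $R_i=-\log c_i$, so that $R_i'=-(1-c_i)$. In the same double limit, $\mathcal H/\mu\to x\log z-\Psi$, where
$$\Psi=\overline{\int_0^\infty(c_j+1-c_i)R_j\,ds}=\frac{r_ir_j}2+\overline{\int_0^{r_i}\frac{y\,dy}{e^y-1}} .$$

With one class, $x=z\log z/(z-1)$ and $\Psi=\Lambda_\infty(\log z)$.

With two classes, $x=r_1+r_2$ ranges over $[2\log2,\infty)$. Along the curve $e^{-r_1}+e^{-r_2}=1$ we have $dr_2/dr_1=-e^{r_2-r_1}$ and $1/(e^{r_i}-1)=e^{r_j-r_i}$, and differentiation shows that $\Psi$ is constant. Its value at $r_1=r_2$ is $\Lambda_\infty(\log2)=\pi^2/12$.

In both cases $\mathcal H/\mu\to J(x)$. The entropy inequality $-\log\mathbb P(E)\le(\mathcal H+\log2)/\mathbb Q(E)$ now gives, for every $\varepsilon>0$,
$$\liminf\frac1\mu\log\mathbb P(|M/\mu-x|<\varepsilon)\ge-J(x).\tag{14}$$
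The remaining values $x=0$ and $x=1$ follow by continuity of $J$.

### B. The upper bound for $z<1$

The successive ringing sites are independent and uniform. Let $\rho_k$ be the density of $U$ after $k$ rings. We first show that, for fixed $t,\varepsilon>0$,
$$\frac1\mu\log\mathbb P\big(\rho_{\lfloor t\mu\rfloor}<e^{-t}-\varepsilon\big)\to-\infty.\tag{15}$$

Let $S$ be a Poisson process on $V$ with intensity $t/D$ per site. Put $U(S)=V\setminus N[S]$ and
$$Y=|U(S)|/D+e^{-t}|S|,$$
where $|S|$ counts multiplicities. Tilt the law of $S$ by $e^{-\theta Y}$, with $\theta\ge0$. The conditional intensity of the tilted process (see the Appendix) is
$$\lambda(v|S)=\frac tD\exp\Big\{\theta\,\frac{|N[v]\cap U(S)|}D-\theta e^{-t}\Big\}.$$
It is $O(1/D)$, and adding a point at $u\ne v$ changes it by $O(\delta/D)$.

Apply Lemma 2 to the set $N[y]$, with $\Gamma_y=\sum_{v\in N[y]}\lambda(v|S)$. It gives
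$$\mathbb P_\theta(y\in U(S))=\mathbb E_\theta e^{-\Gamma_y}+O(\delta),\qquad\mathbb E_\theta|S\cap N[y]|=\mathbb E_\theta\Gamma_y .$$
Since $e^{-\Gamma}+e^{-t}\Gamma\ge e^{-t}(1+t)$, summing over $y$ yields $\mathbb E_\theta Y\ge\mu\,(e^{-t}(1+t)-O(\delta))$, uniformly for bounded $\theta$. Integrating in $\theta$,
$$\log\mathbb Ee^{-\theta Y}\le-\theta\mu\,\big(e^{-t}(1+t)-o(1)\big).$$

The event $|S|=\lfloor t\mu\rfloor$ has probability $e^{-o(\mu)}$. Given it, the event in (15) forces $Y<\mu(e^{-t}(1+t)-\varepsilon)$. By Markov's inequality, the probability in (15) is at most $e^{-\theta\varepsilon\mu+o(\mu)}$. As $\theta$ is arbitrary, (15) follows.

Now fix $s_0$ and put $n=\lfloor s_0\mu\rfloor$. Apply (15) on a grid of mesh $\varepsilon$ and use the monotonicity of $\rho_k$. Outside an event of probability $e^{-\mu\omega_0}$ with $\omega_0\to\infty$, we have $\rho_k\ge e^{-k/\mu}-2\varepsilon$ for all $k<n$.

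Let $M_n\le M$ count the peaks among the first $n$ rings. The martingale $z^{M_n}/\prod_{k<n}(1+w\rho_k)$ has mean one. Since $-1<w<0$,
$$Z\le\mathbb Ez^{M_n}\le\prod_{k<n}\big(1+w(e^{-k/\mu}-2\varepsilon)\big)+e^{-\mu\omega_0}.$$
Letting $\delta\to0$, $\varepsilon\to0$ and $s_0\to\infty$, in this order, gives
$$\limsup\frac{\log Z}\mu\le\int_0^\infty\log(1+we^{-t})\,dt=-\operatorname{Li}_2(-w).\tag{16}$$

### C. The upper bound for $1<z<2$

Now $0<w<1$, and $\langle\cdot\rangle$ is a probability measure on configurations.

*Step 1: an a priori bound.* For $\beta\ge0$ let
$$Z_\beta=\sum_Iw^{|I|}f(I)e^{-\beta|N[I]|/D}.$$
Put $a_v=|N[v]\cap N[I]|/D$, so that $\sum_va_v=|N[I]|$. By convexity, $e^{-\beta(1-a_v)}\le e^{-\beta}+a_v$. Identity (8) with $g(I)=e^{-\beta|N[I]|/D}$ therefore gives
$$-D\,\partial_\beta Z_\beta\le w\,(Le^{-\beta}Z_\beta-D\,\partial_\beta Z_\beta).$$
Since $Z_\infty=1$, it follows that
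$$\log Z_\beta\le\mu we^{-\beta}/(1-w).\tag{17}$$
Take $\beta=0$ and a slightly larger $w$. Convexity of $\log Z$ in $\log w$ then gives $\langle|I|\rangle\le C_w\mu$.

*Step 2: truncation.* Call a mark *late* if $Dt_v>s_0$. Let $Z^{\circ}$ be the total weight of configurations without late marks, and let $A=\{x:DH_x>s_0\}$.

Because $\sum_xH_x$ is homogeneous of degree one in the times, $\langle\sum_xH_x\rangle=\langle|I|\rangle$. By Markov's inequality, $|A|\le\gamma L$ with probability at least $1/2$, where $\gamma=2C_w/s_0$. Take $s_0$ large enough that $\gamma<1$.

Split a configuration into its late part $\omega_1$ and the rest $\omega_2$. Then
$$\sum_xH_x(\omega)\ge\sum_xH_x(\omega_2)+\sum_{x\in A}\big(H_x(\omega_1)-s_0/D\big).$$
Drop the exclusion between the two parts, and shift the late times down by $s_0/D$. Using (17) with $\beta=\log(1/\gamma)$, we get
$$\frac Z2\le Z^{\circ}\sum_{|N[I]|\le\gamma L}w^{|I|}f(I)\le Z^{\circ}\exp\Big\{\mu\gamma\Big(\log\frac1\gamma+\frac w{1-w}\Big)\Big\}.\tag{18}$$
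The last exponent, divided by $\mu$, tends to zero as $s_0\to\infty$. It remains to bound $Z^{\circ}$.

*Step 3: local Poisson structure.* For the rest of this subsection, $\mathbb P$ and $\mathbb E$ refer to the truncated model. We view it as a point process on $V\times(0,s_0]$, with $s=Dt$. Put
$$\nu_v(s)=\frac1D\#\{x\in N[v]:DH_x\le s\}.$$
The conditional intensity is
$$\lambda(v,s|\omega)=\frac wD\,\mathbf 1[H_v=0]\,\exp\Big(-\int_0^s\nu_v\Big).$$
Let $\Gamma_x(s)$ be its integral over $N[x]\times(s,s_0]$.

Fix $k$ and distinct sites $x_1,\dots,x_k$. We apply Lemma 2 to $\bigcup_iN[x_i]\times(s,s_0]$, whose total intensity is $\sum_i\Gamma_{x_i}(s)+O(\delta)$.

Marks at the sites $x_i$ themselves have intensity $O(1/D)$. A mark added at any other site $u$ changes the indicator $\mathbf 1[H_v=0]$ for at most $k\delta D$ of the relevant sites $v$. It changes $\nu_v$ by at most $\delta$ for $v\ne u$. The error in Lemma 2 is thus $O(\delta)$. Together with inclusion–exclusion, this gives
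$$\begin{aligned}\mathbb P(DH_{x_i}\le s\text{ for all }i)&=\mathbb E\prod_ie^{-\Gamma_{x_i}(s)}+O(\delta),\\ \mathbb P(DH_{x_i}>s\text{ for all }i)&=\mathbb E\prod_i\big(1-e^{-\Gamma_{x_i}(s)}\big)+O(\delta).\end{aligned}\tag{19}$$

*Step 4: closing the bounds.* Along the sequence of graphs, define
$$\nu^+(s)=\inf\{y:\max_v\mathbb P(\nu_v(s)>y)\to0\},\qquad\nu^-(s)=\sup\{y:\max_v\mathbb P(\nu_v(s)<y)\to0\}.$$
These are nondecreasing functions with $0\le\nu^-\le\nu^+\le1$. Put
$$S^\pm(s)=\exp\Big(-\int_0^s\nu^\pm\Big),\qquad R^\pm(s)=w\,\nu^\pm(0)\int_s^{s_0}S^\mp .$$

The fraction of sites $v\in N[x]$ with $H_v=0$ is $\nu_x(0)$. By bounded convergence, therefore,
$$R^-(s)-o(1)\le\Gamma_x(s)\le R^+(s)+o(1)$$
in probability, uniformly in $x$. Average (19) over $k$-tuples in $N[v]$; tuples with repetitions are negligible. We obtain
$$\mathbb E\,\nu_v(s)^k\le e^{-kR^-(s)}+o(1),\qquad\mathbb E\,(1-\nu_v(s))^k\le(1-e^{-R^+(s)})^k+o(1).$$
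Markov's inequality, with $k$ arbitrarily large, yields
$$e^{-R^+}\le\nu^-\le\nu^+\le e^{-R^-}.\tag{20}$$

Let $a=e^{-R^+(0)}$ and $b=e^{-R^-(0)}$. By (20), almost everywhere,
$$(e^{-R^+})'\le wb\,S^-\nu^-=-wb\,(S^-)',\qquad(e^{-R^-})'\ge wa\,S^+\nu^+=-wa\,(S^+)'.$$
Integrating over $[0,s_0]$ gives
$$1-a\le wb,\qquad1-b\ge wa\,(1-S^+(s_0)).$$
The first inequality implies $\nu^+\ge a\ge1-w$, so $S^+(s_0)\le\eta:=e^{-(1-w)s_0}$. Eliminating $b$, we find
$$1/a\le1+w+w^2\eta/(1-w).$$

By Lemma 2, $\mathbb E|I|=D^{-1}\sum_x\mathbb E\Gamma_x(0)$. Hence
$$\limsup\frac{\mathbb E|I|}\mu\le R^+(0)\le\log\Big(1+w+\frac{w^2\eta}{1-w}\Big).$$
Finally, $w\,\partial_w\log Z^{\circ}=\mathbb E|I|\le w\mu s_0$. We may therefore integrate the last bound in $w$ by Fatou's lemma. Letting $s_0\to\infty$ and using (18),
$$\limsup\frac{\log Z}\mu\le\int_0^w\frac{\log(1+y)}y\,dy=-\operatorname{Li}_2(-w).\tag{21}$$

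### D. Completion of the proof

Bounds (16) and (21) give $\limsup\Lambda(h)/\mu\le\Lambda_\infty(h)$ for $h<\log2$. Chernoff's inequality then gives the large deviation upper bound with rate $J$. The lower bound is (14).

Taking $x=\Lambda_\infty'(h)$ in (14) gives $\liminf\Lambda(h)/\mu\ge hx-J(x)=\Lambda_\infty(h)$, which proves (5).

By Section IV.A and $\sigma^2\le\mu$, the functions $\Lambda/\mu$ are uniformly bounded on the complex disc $|h|\le1/12$. Vitali's theorem gives convergence of all derivatives at $0$. Since $\Lambda_\infty'(h)=h/(1-e^{-h})=\sum_kB_kh^k/k!$, we get $\kappa_k/\mu\to B_{k-1}$. ∎

The threshold $\log2$ in (5) cannot be raised. For bipartite graphs and $h>\log2$, (14) shows that $\liminf\Lambda(h)/\mu\ge\sup_x\{hx-J(x)\}=\infty$.

## VI. Conclusion

On every regular graph, the law of the number of peaks has a complete local expansion whose accuracy depends only on the variance. This proves the two-dimensional expansion of [1], extends it to all orders and into the large deviation regime, and removes the dependence on the degree from the bound of [3].

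In high dimension the distribution is again explicitly solvable at the exponential scale, as it is in one dimension. On the hypercube, the rate function is strictly convex up to $2\log2$ times the mean number of peaks and linear beyond that point.

We have not obtained a closed form for $\Lambda_d$ at fixed $d\ge2$, and the asymptotics (4) are proved only for $|m-\mu|\le c\sigma^2$.

## Appendix

Consider a finite point process with density $p$ with respect to a Poisson process of finite intensity measure $d\xi$. Assume that $p(\omega)=0$ implies $p(\omega+\xi)=0$, and that the *conditional intensity* $\lambda(\xi|\omega)=p(\omega+\xi)/p(\omega)$ is bounded. The Georgii–Nguyen–Zessin formula [13] states that, for nonnegative $g$,
$$\mathbb E\sum_{\xi\in\omega}g(\xi,\omega)=\mathbb E\int\lambda(\xi|\omega)\,g(\xi,\omega+\xi)\,d\xi .$$

**Lemma 2.** *Let $n$ be the number of points in a set $A$, and let $\Gamma(\omega)=\int_A\lambda(\xi|\omega)\,d\xi$. Then $\mathbb En=\mathbb E\Gamma$, and*
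$$|\mathbb P(n=0)-\mathbb Ee^{-\Gamma}|\le\mathbb E\int_A\lambda(\xi|\omega)\,|\Gamma(\omega+\xi)-\Gamma(\omega)|\,d\xi .$$

*Proof.* The first statement is the case $g=\mathbf 1_A$. For the second, the same formula gives
$$\frac d{dy}\,\mathbb E\big[y^ne^{-y\Gamma}\big]=\mathbb E\int_A\lambda(\xi|\omega)\,y^n\big(e^{-y\Gamma(\omega+\xi)}-e^{-y\Gamma(\omega)}\big)\,d\xi .$$
Integrate over $0\le y\le1$. ∎
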